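\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On strongly consistent data-based optimal stopping\\ under stationarity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

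\begin{document}
\maketitle

\begin{abstract}
We consider optimal stopping in discrete time, with finite or infinite horizon, for a stationary process of unknown distribution whose last $n$ values have been observed. A stopping rule is constructed whose conditional expected gain, given the entire past, converges almost surely to the optimal one. The conditions are that the gains have an integrable lower bound and that the stopped gains are uniformly integrable. For a finite horizon this is just integrability. The main tool is a maximal inequality for nearly optimal stopping times. It is shown that no rule has this property if uniform integrability is weakened to finiteness of the value. For a second rule the expected gain converges to the value for all nonnegative measurable gains, without any moment condition. Neither rule is randomized, and ergodicity is not required. The results apply to American options with unbounded payoff and to perpetual options.
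\end{abstract}

\section{Introduction}\label{se1}

We study the following stopping problem with horizon $L\in\N\cup\{\infty\}$. Let $(Z_t)_{t\in\Z}$ be a stationary sequence with values in a standard Borel space $\cZ$, for example $\R^d$. Write $Z_s^t=(Z_s,\dots,Z_t)$ and $\F_t=\sigma(Z_{-\infty}^t)$. Stopping at a time $j\in\TT:=\{j\in\N_0:j\le L\}$ yields the gain
\[
G_j=g_j(Z_0^j),
\]
where the $g_j$ are known measurable real-valued functions. Let $\T$ be the set of almost surely finite $(\F_j)$-stopping times $\tau$ with $0\le\tau\le L$. The value of the problem and its conditional value given the past are
\[
V^*:=\sup_{\tau\in\T}\E G_\tau,\qquad V_0:=\esssup_{\tau\in\T}\E\{G_\tau\mid\F_0\}.
\]

The distribution of the process is unknown, and at time $0$ only $Z_{-n+1}^0$ has been seen. A \emph{data-based rule} is a sequence of stopping times $\tau_n$, defined without reference to the distribution, with $\{\tau_n=j\}\in\sigma(Z_{-n+1}^j)$ for all $j$. We call it \emph{consistent in the mean} if
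\begin{equation}\label{mean}
\E G_{\tau_n}\to V^*\qquad(n\to\infty),
\end{equation}
and \emph{strongly consistent} if
\begin{equation}\label{strong}
\E\{G_{\tau_n}\mid\F_0\}\to V_0\quad\text{a.s.}\qquad(n\to\infty).
\end{equation}
The first property is an average over all possible pasts. The second concerns the one past that has occurred.

Kohler and Walk \cite{KW} introduced this problem. They obtained \eqref{mean} for real-valued stationary and ergodic processes, a finite horizon, and nonnegative gains with a known bound. Their rule estimates continuation values, and so it is tied to the estimation of conditional expectations given the infinite past. Almost surely consistent estimates of these go back to Ornstein \cite{Or}, Algoet \cite{Al92} and Morvai, Yakowitz and Gy\"orfi \cite{MYG}. For unbounded variables see Algoet \cite{Al99} and Morvai and Weiss \cite{MW}, and for convergence in mean square see Jones, Kohler and Walk \cite{JKW} and Felber et al.\ \cite{FJKW}.\footnote{To our recollection, the Darmstadt dissertation of D.~Jones applies such forecasts to exercising American options. We have not been able to consult it.} Coquet and Toldo \cite{CT} study convergence of values and of optimal stopping times when the process and the filtration are approximated. We know of no earlier universal result of the form \eqref{strong} for optimal stopping, and of none for an infinite horizon.

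In this paper we prove \eqref{strong} for every horizon and every stationary process, provided that $\sup_jG_j^-$ is integrable and the $G_\tau^+$, $\tau\in\T$, are uniformly integrable. We show that \eqref{strong} is unattainable if only $V^*<\infty$ is assumed. We also prove \eqref{mean} for all nonnegative gains. This removes the assumptions of boundedness, finite horizon and ergodicity from the theorem of \cite{KW}.

With an infinite horizon, consistent estimates of each continuation value do not by themselves control the decisions made at late times. We therefore estimate whole stopping times. First, we draw samples from the past at recurrence times, following the idea of \cite{MYG}. Second, a majority vote over groups of samples, in the spirit of the median of means, selects a stopping time that is nearly optimal given part of the past. Third, we prove a maximal inequality for all such stopping times at once. It rests on an exchange step akin to policy improvement (cf., e.g., Kolodko and Schoenmakers \cite{KS}). The counterexamples use diagonalization against a given rule, a method that goes back to Bailey \cite{Ba} and Ryabko \cite{Ry}. Signals placed far in the past are used for a related purpose in \cite{MW}.

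The rules are defined in Section~\ref{se2}. Section~\ref{se3} states the results and applies them to American options. The proofs are in Section~\ref{se4}, except for that of an auxiliary lemma, which is in the Appendix.

\section{Construction of approximations of the optimal stopping time}\label{se2}

We work on $\cZ^\Z$ with the shift $\theta$, so that $Z_t\circ\theta=Z_{t+1}$. We begin with some facts from the general theory of optimal stopping. Put $\Gamma:=\lceil\sup_{j\in\TT}G_j^-\rceil$ and consider the condition
\begin{equation}\label{cond}
\E\Gamma<\infty\quad\text{and}\quad V^*<\infty.
\end{equation}
Under \eqref{cond} define
\[
V_j:=\esssup_{\tau\in\T,\ \tau\ge j}\E\{G_\tau\mid\F_j\},\qquad q_j:=\E\{V_{j+1}\mid\F_j\}\quad(j<L),
\]
with $q_L:=-\infty$ if $L<\infty$. The $q_j$ are the continuation values. The \emph{regret} of stopping at time $j$ is
\[
R_j:=(q_j-G_j)^++\sum_{i<j}(G_i-q_i)^+ .
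\]
It adds up the losses from stopping too early and from having continued too long. The next lemma is the Doob decomposition of $(V_j)$, familiar from dual methods for American options (cf.\ Rogers \cite{Ro}).

\begin{lemma}\label{le1}
Assume \eqref{cond}. Then $\E V_0=V^*$, and $W_j:=G_j+R_j$ is a martingale with $W_0=V_0$. In particular, for every bounded $\tau\in\T$,
\begin{equation}\label{regret}
V_0-\E\{G_\tau\mid\F_0\}=\E\{R_\tau\mid\F_0\}.
\end{equation}
If $L=\infty$, then $W_j$ converges almost surely to a finite limit. If $\{G_\tau^+:\tau\in\T\}$ is uniformly integrable, then so is $(W_j)$.
\end{lemma}

Both of our rules choose among finitely many simple stopping times. Fix finite measurable partitions of $\cZ$, each refining the previous one, which together generate its $\sigma$-algebra. Let $[z]_k$ be the cell of $z$ in the $k$th partition. For $x\in\R$ put
\[
\langle x\rangle_k:=\max\{-k,\min\{k,2^{-k}\lfloor2^kx\rfloor\}\}.
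\]
For $k\in\N$ and $j\in\TT$ define the finite $\sigma$-algebra
\[
\A_{k,j}:=\sigma\bigl([Z_i]_k,\ -k\le i\le j;\ \ \langle G_i\rangle_k,\ 0\le i\le j\bigr).
\]
It increases in $k$ and in $j$, and $\bigvee_k\A_{k,j}=\F_j$. Let $\Sc_k$ be the set of all $(\A_{k,j})_j$-stopping times with values in $\{0,\dots,\min\{k,L\}\}$. This set is finite, and $\Sc_k\subset\Sc_{k+1}$. Put $s_k:=|\Sc_k|$ and
\[
Y_{k,\sigma}:=\langle G_\sigma\rangle_k\qquad(\sigma\in\Sc_k).
\]
The variable $Y_{k,\sigma}$ is a known function of $Z_{-k}^k$, bounded by $k$ in absolute value. All ties below are broken according to a fixed order.

\paragraph{The first rule.}
Set
\[
\delta_k:=2^{-k}/s_k,\qquad N_k:=16\,k^2\,8^k s_k^4 .
\]
Divide $\N$ into consecutive blocks $B_1,B_2,\dots$, where $B_k$ has $N_k^2$ elements. Divide $B_k$ into $N_k$ consecutive groups $B_{k,1},\dots,B_{k,N_k}$ of length $N_k$.

We define samples $\xi_1,\xi_2,\dots$ recursively. Let $l\in B_k$, and let $\pi_l:=(\xi_1,\dots,\xi_{l-1})$ be the list of the previous samples. For $l=1$ the list is empty. Let $\rho_l$ be the $k$th smallest integer $s\ge1$ with $\pi_l\circ\theta^{-s}=\pi_l$, and set
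\[
\xi_l=(\xi_l(\sigma))_{\sigma\in\Sc_k},\qquad \xi_l(\sigma):=Y_{k,\sigma}\circ\theta^{-\rho_l}.
\]
Thus we go back to an earlier time at which the same list was obtained and record what each $\sigma$ earned there. If there are fewer than $k$ such $s$, the search does not terminate and we put $\xi_l:=0$.

Each $\xi_l$ takes finitely many values. It is $\F_0$-measurable because $\rho_l\ge k$. By induction and the Poincar\'e recurrence theorem, for every stationary process the computation of $\xi_l$ almost surely terminates after inspecting finitely many of $Z_0,Z_{-1},\dots$.

Each group $B_{k,r}$ votes for the $\sigma\in\Sc_k$ that maximizes
\[
\bar\xi_{k,r}(\sigma):=\frac1{N_k}\sum_{l\in B_{k,r}}\xi_l(\sigma).
\]
Let $\hat\sigma_k\in\Sc_k$ be the stopping time with the most votes. Let $\kappa_n$ be the largest $k<n$ for which the computation of all samples in $B_1\cup\dots\cup B_k$ inspects only $Z_{-n+1}^0$. We define
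\[
\hat\tau_n:=\hat\sigma_{\kappa_n},
\]
with $\hat\tau_n:=0$ if there is no such $k$. This is a data-based rule with $\hat\tau_n\le n$, and $\kappa_n\to\infty$ almost surely.

\paragraph{The second rule.}
Here the gains are assumed to be nonnegative. Enumerate as $(k_a,\sigma_a,c_a)$, $a\in\N$, all triples with $k_a\in\N$, $\sigma_a\in\Sc_{k_a}$ and rational $c_a\in[0,k_a]$, starting with one that has $c_1=0$. Put $U_a:=Y_{k_a,\sigma_a}$. One may read triple $a$ as the claim that $\sigma_a$ earns at least $c_a$ on average. For $A\in\N$ and $a\le A$ let
\[
T:=\prod_{b\le A}2^bk_b^2,\qquad d_a:=\frac{T}{2^ak_a},\qquad h_a:=2^aT .
\]
Say that $a$ \emph{fails} at time $s$ if
\begin{equation}\label{fail}
\frac1{d_a}\sum_{u=k_a}^{k_a+d_a-1}U_a\circ\theta^{s-u}<c_a .
\end{equation}
Say that $a$ is \emph{active} at time $t$ if it fails at no $s\in(t-h_a,t]$. The index $1$ is always active. Let $\alpha_t$ be the index $a\le A$ with the largest $c_a$ among those active at time $t$.

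Given $n$, take the largest $A$ such that $h_a+d_a+2k_a\le n$ for all $a\le A$, and define
\[
\tilde\tau_n:=\sigma_{\alpha_0},
\]
with $\tilde\tau_n:=0$ if there is no such $A$. This is a data-based rule, and $A\to\infty$ as $n\to\infty$.

\section{Main theoretical results}\label{se3}

\begin{theorem}\label{th1}
Let $L\le\infty$, and let $(Z_t)$ be an arbitrary stationary sequence satisfying \eqref{cond}.
\begin{enumerate}
\item[(a)] $R_{\hat\tau_n}\to0$ almost surely.
\item[(b)] If $\{G_\tau^+:\tau\in\T\}$ is uniformly integrable, then
\[
\E\{G_{\hat\tau_n}\mid\F_0\}\to V_0\qquad\text{almost surely and in }L^1 .
\]
In particular $\E G_{\hat\tau_n}\to V^*$.
\end{enumerate}
\end{theorem}

All assumptions hold under the classical condition $\E\sup_j|G_j|<\infty$. For $L<\infty$ they say only that $G_0,\dots,G_L$ are integrable. For $L=\infty$ no discounting is needed, the gains need not converge, and an optimal stopping time need not exist.

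Part (a) also identifies the optimal stopping time. Suppose that on a given path $\tau^*:=\inf\{j:G_j\ge q_j\}$ is finite and $G_{\tau^*}>q_{\tau^*}$. Then $\inf_{j\ne\tau^*}R_j>0$. Hence, for almost all such paths, $\hat\tau_n=\tau^*$ for all large $n$.

For consistency in the mean no moment condition is needed.

\begin{theorem}\label{th2}
Let $L\le\infty$, and let the $g_j$ be arbitrary nonnegative measurable functions. Then for every stationary sequence $(Z_t)$,
\[
\E G_{\tilde\tau_n}\to V^*\in[0,\infty].
\]
\end{theorem}

It is natural to ask whether strong consistency holds in the same generality, or at least whenever the value is finite. The answer is negative.

\begin{theorem}\label{th3}
Let $\cZ=\R$.
\begin{enumerate}
\item[(a)] For $L=\infty$ there are nonnegative gain functions with the following property. For every data-based rule there is a stationary and ergodic sequence with $V_0\le1$ for which \eqref{strong} fails.
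\item[(b)] For $L=1$ there are nonnegative gain functions with the following property. For every data-based rule there is a stationary and ergodic sequence with $V_0<\infty$ a.s.\ for which \eqref{strong} fails, even as convergence in probability.
\end{enumerate}
\end{theorem}

Thus uniform integrability in Theorem~\ref{th1}(b) cannot be replaced by boundedness in $L^1$. For a finite horizon, integrability cannot be replaced by conditional integrability. The results are asymptotic: we give no rate of convergence, and both rules need far too much data to be proposed as numerical methods.

As an application we turn to the exercise of an American option in discrete time, as in \cite{KW}. Let $X_t\in(0,\infty)^d$ be the prices of $d$ assets, normalized so that $X_0$ is a fixed vector. Let $Z_t:=X_t/X_{t-1}$ be the componentwise returns. For a payoff function $f$ and an interest rate $r^*$, the holder receives
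\[
G_j=e^{-r^*j}f(X_j)=e^{-r^*j}f(X_0Z_1\cdots Z_j).
\]
Here $V^*$ is the best expected discounted payoff under the actual distribution, not an arbitrage price. Theorems~\ref{th1} and~\ref{th2} give the following.

\begin{corollary}
Let the returns be stationary, let $f\ge0$ be measurable, and let $L\le\infty$. Then $\tilde\tau_n$ is consistent in the mean. If $\E\sup_{j\in\TT}e^{-r^*j}f(X_j)<\infty$, then $\hat\tau_n$ is strongly consistent.
\end{corollary}

The second assertion covers calls with a finite expiration date on assets with integrable prices. It also covers perpetual options with bounded payoff, such as puts, for every $r^*\ge0$.

\section{Proofs}\label{se4}

\subsection{Preliminaries to the proof of Theorem \ref{th1}}

Throughout this subsection the process is stationary and $\E\Gamma<\infty$. For $\tau\in\T$ put
\[
\Phi_k(\tau):=\E\{\langle G_\tau\rangle_k-(\Gamma-k)^+\},\qquad v_k:=\max_{\sigma\in\Sc_k}\Phi_k(\sigma).
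\]

\begin{lemma}\label{le2}
As $k\to\infty$, $\Phi_k(\tau)\uparrow\E G_\tau$ for every $\tau\in\T$, and $v_k\uparrow V^*$.
\end{lemma}

\begin{proof}
Let $x\ge-\Gamma$. If $x\ge-k$, then $\langle x\rangle_{k+1}\ge\langle x\rangle_k$. If $x<-k$, then $\langle x\rangle_{k+1}\ge\langle x\rangle_k-1$, and the integer $\Gamma$ is at least $k+1$. In both cases $\langle x\rangle_k-(\Gamma-k)^+$ does not decrease from $k$ to $k+1$. Its limit is $x$, so monotone convergence gives the first claim. It follows that $v_k$ is nondecreasing and at most $V^*$.

Fix $\tau\in\T$, $k\in\N$ and $\eps>0$. Choose $J\in\TT$ with $\PP\{\tau>J\}$ small. For a large $k'\ge\max\{k,J\}$, approximate each event $\{\tau=j\}$, $j\le J$, by an event of $\A_{k',j}$. Stop at the first $j$ whose approximating event occurs, and at $J$ if there is none. This gives $\sigma\in\Sc_{k'}$ with $\PP\{\sigma\ne\tau\}<\eps$. Hence $v_{k'}\ge\Phi_k(\sigma)\ge\Phi_k(\tau)-2k\eps$. Let $\eps\to0$ and then $k\to\infty$.
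\end{proof}

Let $\G_l:=\sigma(\pi_l)$. These finite $\sigma$-algebras increase and are contained in $\F_0$. For $l\in B_k$ and $\sigma\in\Sc_k$ put
\[
\mu_l(\sigma):=\E\{Y_{k,\sigma}\mid\G_l\}.
\]
We say that $\sigma$ is \emph{nearly optimal at $l$} if
\[
\mu_l(\sigma)\ge\max_{\sigma'\in\Sc_k}\mu_l(\sigma')-\delta_k .
\]
This is an event of $\G_l$. Let $C_{k,\sigma}$ be the event that $\sigma$ is nearly optimal at some $l\in B_k$.

\begin{lemma}\label{le3}
With probability at least $1-2^{-k}$, the stopping time $\hat\sigma_k$ is nearly optimal at some $l\in B_k$.
\end{lemma}

The next lemma is the key step. Given events $D_j$, $j\in\TT$, and a stopping time $\tau$, write
\[
M(\tau):=\bigcup_{j\in\TT}\bigl(\{\tau=j\}\cap D_j\bigr).
\]
Think of $D_j$ as marking time $j$ as a poor time to stop. The lemma gives a single good stopping time that stops at a marked time whenever any of the nearly optimal ones does.

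\begin{lemma}\label{le4}
Let $1\le m\le K$, and let $D_j\in\A_{m,j}$ for all $j\in\TT$. There is a bounded $\nu\in\T$ such that
\[
\E G_\nu\ge v_m-2^{1-m}\qquad\text{and}\qquad
M(\nu)\supset\bigcup_{k=m}^K\ \bigcup_{\sigma\in\Sc_k}\bigl(C_{k,\sigma}\cap M(\sigma)\bigr).
\]
\end{lemma}

We prove these two lemmas after the theorem.

\subsection{Proof of Theorem \ref{th1}}

(a) Fix $\eps,\eta>0$. We first approximate the regrets by variables measurable with respect to $\A_{m,j}$, uniformly in $j$. By Lemma~\ref{le1} there is $J\in\TT$ with
\[
\PP\Bigl\{\sup_{j\ge J}|W_j-W_J|>\eps/3\Bigr\}<\eta/2 .
\]
If $L<\infty$, take $J=L$. Put
\[
R_{m,j}:=\E\{W_{j\wedge J}\mid\A_{m,j\wedge J}\}-\langle G_j\rangle_m ,
\]
which is $\A_{m,j}$-measurable. For each of the finitely many $j\le J$, the martingale convergence theorem gives $\E\{W_j\mid\A_{m,j}\}\to W_j$ a.s.\ as $m\to\infty$. Moreover $-\Gamma\le G_j\le W_j$, so $\sup_j|G_j|<\infty$ a.s. Therefore $\sup_j|\langle G_j\rangle_m-G_j|\to0$ a.s. Consequently, for all large $m$, the event
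\[
\Omega_m:=\Bigl\{\sup_{j\in\TT}|R_{m,j}-R_j|\le\eps\Bigr\}
\]
has probability at least $1-\eta$.

Apply Lemma~\ref{le4} with $D_j:=\{R_{m,j}>2\eps\}$. On $\Omega_m$, the inequality $R_\sigma>3\eps$ implies that $M(\sigma)$ occurs, and $M(\nu)$ implies $R_\nu>\eps$. By Markov's inequality and \eqref{regret},
\begin{equation}\label{maximal}
\PP\Bigl(\bigcup_{k=m}^K\bigcup_{\sigma\in\Sc_k}\bigl(C_{k,\sigma}\cap\{R_\sigma>3\eps\}\bigr)\Bigr)
\le\eta+\frac{\E R_\nu}{\eps}
\le\eta+\frac{V^*-v_m+2^{1-m}}{\eps}.
\end{equation}
The right-hand side does not depend on $K$. Together with Lemma~\ref{le3} this gives
\[
\PP\Bigl\{\sup_{k\ge m}R_{\hat\sigma_k}>3\eps\Bigr\}\le2^{1-m}+\eta+\frac{V^*-v_m+2^{1-m}}{\eps}.
\]
Let $m\to\infty$, using Lemma~\ref{le2}, and then let $\eta\to0$. Since $\eps$ was arbitrary, $R_{\hat\sigma_k}\to0$ a.s. As $\kappa_n\to\infty$ a.s., part (a) follows.

(b) By Lemma~\ref{le1} there is an integrable $W_\infty$ with $W_j=\E\{W_\infty\mid\F_j\}$. Since $R_j\le W_j+\Gamma$, we have for every $c>0$
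\[
0\le R_j\le\min\{R_j,2c\}+(W_j-c)^++(\Gamma-c)^+ .
\]
By optional sampling and Jensen's inequality,
\[
\E\{R_{\hat\tau_n}\mid\F_0\}\le\E\bigl\{\min\{R_{\hat\tau_n},2c\}\mid\F_0\bigr\}+\E\bigl\{(W_\infty-c)^++(\Gamma-c)^+\mid\F_0\bigr\}.
\]
The first term tends to $0$ a.s.\ by (a) and conditional dominated convergence. The second does not depend on $n$ and tends to $0$ a.s.\ as $c\to\infty$. By \eqref{regret} this proves almost sure convergence. Convergence in $L^1$ follows, because $\E\{G_{\hat\tau_n}\mid\F_0\}$ lies between the integrable variables $-\E\{\Gamma\mid\F_0\}$ and $V_0$. \qed

\subsection{Proof of Lemma \ref{le3}}

We use the following theorem of Kakutani \cite{Ka}. If a transformation preserves a probability measure and $F$ has positive measure, then the first return map to $F$ preserves the restriction of the measure to $F$.

Let $l\in B_k$, and let $F$ be an atom of $\G_l$ of positive probability. On $F$, the map $\theta^{-\rho_l}$ is the $k$th iterate of the first return map of $\theta^{-1}$ to $F$. Hence $\E\{\xi_l(\sigma)1_F\}=\E\{Y_{k,\sigma}1_F\}$, that is,
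\[
\E\{\xi_l(\sigma)\mid\G_l\}=\mu_l(\sigma).
\]
This is the analogue of Lemma 1 in \cite{MYG}. Since $\xi_l$ is $\G_{l+1}$-measurable, the variables $\xi_l(\sigma)-\mu_l(\sigma)$, $l\in B_k$, are martingale differences with second moments at most $k^2$. Also, $(\mu_l(\sigma))_{l\in B_k}$ is a martingale bounded by $k$.

Let $l_r$ and $l_r'$ be the first and last elements of $B_{k,r}$. Then
\[
\bar\xi_{k,r}(\sigma)-\mu_{l_r}(\sigma)=\frac1{N_k}\sum_{l\in B_{k,r}}\bigl(\xi_l(\sigma)-\mu_l(\sigma)\bigr)+\frac1{N_k}\sum_{l\in B_{k,r}}\bigl(\mu_l(\sigma)-\mu_{l_r}(\sigma)\bigr).
\]
The second moments of the two terms are at most $k^2/N_k$ and $\E(\mu_{l_r'}(\sigma)-\mu_{l_r}(\sigma))^2$, respectively. By orthogonality of martingale increments, the latter quantities sum over $r$ to at most $k^2$. So
\[
\sum_{r=1}^{N_k}\E\bigl(\bar\xi_{k,r}(\sigma)-\mu_{l_r}(\sigma)\bigr)^2\le4k^2 .
\]

Call group $r$ inaccurate if $|\bar\xi_{k,r}(\sigma)-\mu_{l_r}(\sigma)|>\delta_k/2$ for some $\sigma\in\Sc_k$. The expected number of inaccurate groups is at most $16k^2s_k/\delta_k^2$. The probability that there are at least $N_k/s_k$ of them is therefore at most
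\[
\frac{16k^2s_k^2}{\delta_k^2N_k}=2^{-k}.
\]
The winner $\hat\sigma_k$ receives at least $N_k/s_k$ votes. Outside this exceptional event, one of these votes comes from an accurate group $r$, and then $\hat\sigma_k$ is nearly optimal at $l_r$. \qed

\subsection{Proof of Lemma \ref{le4}}

For $l\in B_k$ put $\HH_{l,j}:=\G_l\vee\A_{k,j}$. Let $\U_l$ be the set of $(\HH_{l,j})_j$-stopping times with values in $\{0,\dots,\min\{k,L\}\}$. Then $\Sc_k\subset\U_l\subset\U_{l+1}\subset\T$.

On each atom of $\G_l$, a stopping time $\tau\in\U_l$ agrees with an element of $\Sc_k$. Indeed, on the atom each event $\{\tau=j\}$ agrees with an event of $\A_{k,j}$. We may stop at the first $j$ whose event occurs, and at $\min\{k,L\}$ if there is none. Therefore
\begin{equation}\label{best}
\E\{\langle G_\tau\rangle_k\mid\G_l\}\le\max_{\sigma'\in\Sc_k}\mu_l(\sigma')\qquad(\tau\in\U_l).
\end{equation}

For $\sigma\in\Sc_k$ let $F_{l,\sigma}\in\G_l$ be the event that $l$ is the first index in $B_k$ at which $\sigma$ is nearly optimal. For fixed $k$ and $\sigma$ these events are disjoint, and their union is $C_{k,\sigma}$.

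Start with $\nu\in\Sc_m$ such that $\Phi_m(\nu)=v_m$. We run through $k=m,\dots,K$, through $l\in B_k$ in increasing order, and through $\sigma\in\Sc_k$, and modify $\nu$ at each step. Suppose that $\nu\in\U_l$ is the current stopping time at step $(k,l,\sigma)$. Define
\[
H:=F_{l,\sigma}\cap\Bigl(\bigl(\{\sigma<\nu\}\cap M(\sigma)\bigr)\cup\bigl(\{\nu<\sigma\}\setminus M(\nu)\bigr)\Bigr)
\]
and
\[
\nu':=\sigma1_H+\nu1_{H^c},\qquad\nu'':=\nu1_H+\sigma1_{H^c}.
\]
Thus $\nu'$ moves to an earlier $\sigma$ only if $\sigma$ is marked, and to a later $\sigma$ only if $\nu$ is not marked.

Because $D_j\in\A_{m,j}\subset\HH_{l,j}$, we have $H\cap\{\sigma\wedge\nu=j\}\in\HH_{l,j}$ for all $j$. So $H$ is decided by time $\sigma\wedge\nu$, and both $\nu'$ and $\nu''$ belong to $\U_l$. Pathwise,
\[
\langle G_{\nu'}\rangle_k-\langle G_\nu\rangle_k=1_{F_{l,\sigma}}\bigl(\langle G_\sigma\rangle_k-\langle G_{\nu''}\rangle_k\bigr).
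\]
Condition on $\G_l$ and apply \eqref{best} to $\nu''$. Since $\sigma$ is nearly optimal at $l$ on $F_{l,\sigma}$, we obtain
\begin{equation}\label{loss}
\Phi_k(\nu')\ge\Phi_k(\nu)-\delta_k\PP(F_{l,\sigma}).
\end{equation}
We also have
\begin{equation}\label{marks}
M(\nu')\supset M(\nu)\cup\bigl(F_{l,\sigma}\cap M(\sigma)\bigr).
\end{equation}
To see this, first let $M(\nu)$ occur. Then either $\nu'=\nu$, or $H$ occurs through its first alternative and $\nu'=\sigma$ is marked. Now let $F_{l,\sigma}\cap M(\sigma)$ occur but not $M(\nu)$. Then $\sigma\ne\nu$, and $H$ occurs whichever of the two is smaller. So again $\nu'=\sigma$ is marked.

Replace $\nu$ by $\nu'$ and go to the next step. By \eqref{loss}, $\Phi_k(\nu)$ decreases by at most $s_k\delta_k=2^{-k}$ over the whole block $B_k$. By Lemma~\ref{le2}, nothing is lost in passing from $\Phi_k$ to $\Phi_{k+1}$. The final $\nu$ therefore satisfies
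\[
\E G_\nu\ge\Phi_K(\nu)\ge v_m-2^{1-m}.
\]
The asserted inclusion follows from \eqref{marks}. \qed

\subsection{Proof of Theorem \ref{th2}}

Unless stated otherwise, limits are taken as $A\to\infty$. We first show that $\alpha_t$ changes rarely.

If $a$ is inactive at $t-1$ and active at $t$, then it fails at $t-h_a$ and at no time in $(t-h_a,t]$. Two such times $t$ are more than $h_a$ apart. By stationarity, $a$ becomes active at a given time with probability at most $1/h_a$, and it becomes inactive with the same probability. Hence
\[
\PP\{\alpha_{-1}\ne\alpha_0\}\le\sum_{a\le A}2/h_a\le2/T .
\]
Since $\alpha_t=\alpha_0\circ\theta^t$ and $0\le U_a\le k_a$, it follows for $u\ge0$ that
\begin{equation}\label{shift}
\bigl|\E\{U_a1_{\{\alpha_0=a\}}\}-\E\{(U_a\circ\theta^{-u})1_{\{\alpha_0=a\}}\}\bigr|\le k_a\PP\{\alpha_{-u}\ne\alpha_0\}\le\frac{2k_au}{T}.
\end{equation}

Put $\Delta_a:=\E\{(c_a-U_a)1_{\{\alpha_0=a\}}\}$. On $\{\alpha_0=a\}$ the index $a$ does not fail at time $0$. Average \eqref{shift} over the values of $u$ in \eqref{fail} and use $k_a\le d_a$. This gives a bound that is uniform in $A$:
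\begin{equation}\label{dom}
\Delta_a\le\frac{2k_a(k_a+d_a)}{T}\le2^{2-a}.
\end{equation}

Now fix $a$. By the ergodic theorem, $w^{-1}\sum_{u=1}^wU_a\circ\theta^{-u}$ converges as $w\to\infty$, a.s.\ and in $L^1$, to a variable $U_a^*$ with $\E U_a^*=\E U_a$. We have $d_a\to\infty$, while $h_a/d_a=4^ak_a$ is constant. The averages \eqref{fail} are normalized differences of partial sums with $O(d_a)$ terms. They therefore converge a.s.\ to $U_a^*$, uniformly in $s\in(-h_a,0]$. So, almost surely, for all large $A$,
\begin{equation}\label{active}
a\text{ is active at time }0\text{ if }U_a^*>c_a,\text{ and inactive if }U_a^*<c_a .
\end{equation}
Averaging \eqref{shift} over $1\le u\le w$ gives
\[
\Delta_a\le k_a\PP\{\alpha_0=a,\ U_a^*<c_a\}+\E\Bigl|\frac1w\sum_{u=1}^wU_a\circ\theta^{-u}-U_a^*\Bigr|+\frac{2k_aw}{T}.
\]
Let $A\to\infty$, using \eqref{active}, and then let $w\to\infty$. We get $\limsup\Delta_a\le0$ for each $a$. With \eqref{dom} this yields $\limsup\sum_{a\le A}\Delta_a\le0$.

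Finally, fix $k$ and $\sigma\in\Sc_k$, and let $Y^*$ be the ergodic limit belonging to $Y_{k,\sigma}$. Every rational $c\in[0,k]$ occurs in a triple $(k,\sigma,c)$. So \eqref{active} gives $\liminf c_{\alpha_0}\ge Y^*$ a.s. Since $G_{\tilde\tau_n}\ge U_{\alpha_0}$, Fatou's lemma shows that
\[
\liminf_{n\to\infty}\E G_{\tilde\tau_n}\ge\liminf\Bigl(\E c_{\alpha_0}-\sum_{a\le A}\Delta_a\Bigr)\ge\E Y^*=\Phi_k(\sigma).
\]
Here we used $\Gamma=0$. By Lemma~\ref{le2}, the supremum of the right-hand side over $k$ and $\sigma$ is $V^*$. Since $\E G_{\tilde\tau_n}\le V^*$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{th3}}

All uncountable standard Borel spaces are Borel isomorphic to $\R$, so we may choose a convenient state space. Every process below is a fixed measurable function of a shifted i.i.d.\ sequence, and hence is stationary and ergodic. Let $(\tau_n)$ be the given rule.

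\medskip
(a) We even allow $\tau_n=\infty$, with gain $0$. Take $\cZ=\{0,1\}^\N\times\N^\N$ and $g_0=0$. For $j\ge1$ let $g_j(z_0^j)$ be $4^j$ times the $j$th binary coordinate of $z_j$.

\emph{A family of processes.} Let $\zeta_s$ be uniform on $[0,1]$ and let $H_{r,s}$ be uniform on $\{1,\dots,2^r\}$, all independent ($s\in\Z$, $r\in\N$). Write $H_s=(H_{r,s})_r$. Given measurable functions $m_j$ with values in $[1/4,1]$ and integers $e_r\ge0$, define
\[
X_{s,j}:=1_{\{\zeta_s\le4^{-j}m_j(H_s)\}},\qquad
Z_t:=\bigl((X_{t-j,j})_{j\ge1},\ (H_{r,t+e_r})_{r\ge1}\bigr).
\]
Then $X_{s,j}$ is nonincreasing in $j$, $G_j=4^jX_{0,j}$, and $H_0$ is $\F_0$-measurable.

Let $\tilde Z$ be $Z$ with every $X_{0,j}$ replaced by $1$. For a stopping time $\tau$ put $\beta:=\tau(\tilde Z)$. If $X_{0,j}=1$, then $Z$ and $\tilde Z$ agree up to time $j$. Hence
\[
G_\tau=\sum_{j\ge1}4^jX_{0,j}1_{\{\beta=j\}}.
\]
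The variable $\zeta_0$ is independent of $(\tilde Z,H_0)$, and $\F_0\subset\sigma(\tilde Z)$. With $m_0=m_\infty=0$ it follows that
\begin{equation}\label{reduce}
\E\{G_\tau\mid\F_0\}=\E\{m_\beta(H_0)\mid\F_0\},\qquad V_0=\sup_jm_j(H_0)\le1 .
\end{equation}
Put $\beta_n:=\tau_n(\tilde Z)$. Suppose, for a contradiction, that \eqref{strong} holds for all processes in this family.

\emph{Choice of the parameters.} Let $b_r:=1-2^{-r-1}$ and $J_0:=0$. At the start of step $r$ we have chosen $e_1,\dots,e_{r-1}$ and the functions $m_j$ for $j\le J_{r-1}$. These functions depend only on the first $r-1$ components of their argument, and their maxima are below $b_r$.

Let $\QQ_r$ be the member of the family obtained by setting $m_j:=b_r-1/(8j)$ for $j>J_{r-1}$ and $e_{r'}:=0$ for $r'\ge r$. Under $\QQ_r$ we have $V_0=b_r$, while each $m_j$ is bounded away from $b_r$. By \eqref{strong} and \eqref{reduce}, the expectation of $m_{\beta_n}(H_0)$ tends to $b_r$. Thus $\QQ_r\{J<\beta_n<\infty\}\to1$ for every $J$.

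We can therefore choose, one after another, sample sizes $r\le n_{r,1}<\dots<n_{r,2^r}$ and consecutive nonempty intervals $I_{r,1},\dots,I_{r,2^r}$, which partition a set $\{J_{r-1}+1,\dots,J_r\}$, such that
\[
\QQ_r\{\beta_{n_{r,i}}\notin I_{r,i}\}\le4^{-r}\qquad(1\le i\le2^r).
\]
Put $w_r:=n_{r,2^r}+J_r$. By enlarging the last interval we may assume that $w_r4^{-J_r}\le4^{-r}$. Now set $e_r:=w_1+\dots+w_r$ and, for $J_{r-1}<j\le J_r$,
\begin{equation}\label{mj}
m_j(H_s):=b_r-\frac1{8j}+2^{-r-2}-\frac14\,1_{\{j\in I_{r,H_{r,s}}\}}.
\end{equation}
These values lie in $[1/4,b_{r+1})$. Their average over $H_{r,s}$ is $b_r-1/(8j)$, the value used in $\QQ_r$. This completes step $r$. Let $\PP$ be the member of the family defined by all the steps together.

\emph{Comparison of $\PP$ and $\QQ_r$.} The events $\{\beta_{n_{r,i}}\in I_{r,i}\}$ depend only on the window $(\tilde Z_t)$, $-n_{r,2^r}<t\le J_r$, which has length $w_r$. Under either measure, the probability that the window contains an entry $X_{s,j}=1$ with $j>J_r$ is at most $w_r4^{-J_r}/3\le4^{-r}/3$. After these entries are set to zero, the window has the same distribution under both measures, for two reasons.
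\begin{itemize}
\item The vectors $((X_{s,j})_{j\le J_r},(H_{r',s})_{r'<r})$, $s\in\Z$, are i.i.d.\ with the same law under both measures. Indeed, the law of a nonincreasing binary sequence is determined by its means, and the conditional means given $(H_{r',s})_{r'<r}$ agree by the averaging property of \eqref{mj}.
\item The entries $H_{r',s}$ with $r'\ge r$ in the window are independent and uniform, and they are independent of the other entries. Under $\QQ_r$ this holds because no $m_j$ depends on them. Under $\PP$ it holds because they have $s=t+e_{r'}>J_r$, whereas all $X_{s,j}$ in the window have $s<J_r$.
\end{itemize}
Hence $\PP\{\beta_{n_{r,i}}\notin I_{r,i}\}\le2\cdot4^{-r}$. This bound is summable over all pairs $(r,i)$, so
\[
\max_{i\le2^r}\PP\{\beta_{n_{r,i}}\notin I_{r,i}\mid\F_0\}\to0\quad\text{a.s.}\qquad(r\to\infty).
\]
Take the $\F_0$-measurable index $i=H_{r,0}$. By \eqref{mj}, $m_j(H_0)\le3/4$ for $j\in I_{r,i}$. So \eqref{reduce} gives
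\[
\liminf_{n\to\infty}\E\{G_{\tau_n}\mid\F_0\}\le3/4\quad\text{a.s.}
\]
On each of the other intervals of step $r$ we have $m_j(H_0)\ge b_r-1/(8j)$. Thus $V_0=1$, which contradicts \eqref{strong}.

\medskip
(b) Take $\cZ=\R_+\times\{0,1\}^\N$ and $g_0=1$, and let $g_1$ be the real coordinate of $z_1$. Let $\chi_{r,s}$ be independent Bernoulli variables with means $p_r$, where $p_1=1/4$ and $p_{r+1}\le p_r/2$. For integers $n_r\ge r$ define
\[
Y_t:=\sum_r2\chi_{r,t}/p_r,\qquad Z_t:=\bigl(Y_t,(\chi_{r,t+n_r})_{r\ge1}\bigr).
\]
The sum has a.s.\ finitely many nonzero terms. The gain $G_1=Y_1$ is $\F_0$-measurable, so $V_0=\max\{1,Y_1\}<\infty$ a.s. Also $\PP\{Y_1=0\}\ge1/2$. Suppose that \eqref{strong} holds in probability for all stationary and ergodic sequences with $V_0<\infty$ a.s.

Given $p_1,\dots,p_r$ and $n_1,\dots,n_{r-1}$, let $\QQ_r$ be the following modification of this process. All $\chi_{r',s}$ with $r'>r$ are set to $0$, and the $r$th binary coordinates of the $Z_t$ are replaced by an independent i.i.d.\ Bernoulli$(p_r)$ sequence. Under $\QQ_r$ the gains are bounded and $\chi_{r,1}$ is independent of $\F_0$. So the conditional mean of $Y_1$ given $\F_0$ is at least $2$, and stopping at time $0$ loses at least $1$. Hence $\QQ_r\{\tau_n=0\}\to0$. Choose $n_r\ge r$ with $\QQ_r\{\tau_{n_r}=0\}\le1/r$, and then put $p_{r+1}:=\min\{p_r/2,1/(rn_r)\}$.

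In the final process, the $r$th binary coordinates of $Z_{-n_r+1}^0$ are $\chi_{r,1},\dots,\chi_{r,n_r}$. They are independent of all its other entries. The laws of $Z_{-n_r+1}^0$ under $\PP$ and $\QQ_r$ therefore differ in total variation by at most $2n_r\sum_{r'>r}p_{r'}\le4/r$. Thus
\[
\PP\{Y_1=0,\ \tau_{n_r}=1\}\ge1/2-5/r .
\]
On this event $V_0=1$ and $\E\{G_{\tau_{n_r}}\mid\F_0\}=0$, a contradiction. \qed

\section*{Appendix: Proof of Lemma \ref{le1}}

Under \eqref{cond} every $G_j$ is integrable. We use the basic theorem of optimal stopping (Chow, Robbins and Siegmund \cite{CRS}, Chapter 4). For integrable adapted gains with an integrable lower bound, it gives
\[
V_j=\max\{G_j,q_j\},\qquad\E V_j=\sup_{\tau\in\T,\ \tau\ge j}\E G_\tau .
\]
In particular the $V_j$ are integrable and $\E V_0=V^*$. The first identity shows that
\[
W_j=V_j+\sum_{i<j}(V_i-q_i).
\]
So $W_0=V_0$ and $W_{j+1}-W_j=V_{j+1}-q_j$. Hence $(W_j)$ is a martingale, and \eqref{regret} follows by optional sampling. Since $W_j\ge-\Gamma$, this martingale is bounded in $L^1$ and converges a.s.\ if $L=\infty$.

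The sums $\sum_{i<j}(V_i-q_i)$ increase in $j$, and their expectations are $\E V_0-\E V_j\le V^*+\E\Gamma$. They are therefore dominated by an integrable variable. Also $V_j\ge-\Gamma$. For the last assertion it remains to show that the $V_j^+$ are uniformly integrable. For $c>0$,
\[
V_j\le c+\esssup_{\tau\in\T,\ \tau\ge j}\E\{(G_\tau-c)^+\mid\F_j\}.
\]
Applying the basic theorem to the gains $(G_j-c)^+$, we get
\[
\sup_j\E(V_j-c)^+\le\sup_{\tau\in\T}\E(G_\tau-c)^+ .
\]
The right-hand side tends to $0$ as $c\to\infty$ by assumption. \qed

\end{document}
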